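\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\Depq}{-\Delta_p u-\Delta_q u}
\newcommand{\dd}{\,{\rm d}}

\title[Sharp Liouville criteria for the $(p,q)$ Laplacian]{Sharp Liouville criteria for differential inequalities\\ with $(p,q)$ Laplacian and general gradient nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive weak solutions of
\[
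\Depq\ge F(u,|\na u|),\qquad 1<q<p.
\]
In the first part, we give necessary and sufficient conditions for the existence of a nonconstant solution in $\Rn$. The nonlinearity is subject to a monotonicity condition in one of its two variables and is merely continuous in the other. For $F=u^s|\na u|^m$ with $s,m\in\R$, such a solution exists if and only if $q<N$ and $s_+(N-q)+m(N-1)>N(q-1)$. We also find the exact range of exponents in exterior domains. This settles the critical cases and the range $q-1<m\le p-1$ left open by Bhakta, Biswas and Filippucci.

In the second part, we prove integral volume tests for the Liouville property on complete Riemannian manifolds. They do not depend on $p$, and they contain the recent nonexistence theorems of Zhao. In the subhomogeneous range they also close a gap left by Qin, Sun and Xiao for the $q$-Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

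A Liouville theorem for an elliptic inequality says that a source term which is too strong leaves no room for nonconstant positive solutions. The prototype is
\begin{equation}\label{proto}
-\Delta_q u\ge u^s|\na u|^m\quad\text{in }\Rn,\qquad 1<q<N.
\end{equation}
For $m=0$ and $s>0$ there is no positive solution precisely when $s\le q_*-1$, where $q_*=\frac{q(N-1)}{N-q}$ is the Serrin exponent, and the same is true in exterior domains; see Mitidieri and Pohozaev \cite{MP}, Bidaut-V\'eron and Pohozaev \cite{BP}, and Serrin and Zou \cite{SZ}. With a gradient term the relevant range becomes
\begin{equation}\label{range}
s(N-q)+m(N-1)\le N(q-1).
\end{equation}
It was studied by the nonlinear capacity method in \cite{MP} and by Filippucci \cite{F}. Sun, Xiao and Xu \cite{SXX} treated all real $s,m$ on complete manifolds, and Qin, Sun and Xiao \cite{QSX} have recently refined their volume conditions.

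A second approach uses the maximum principle to study the function $\min_{|x|=r}u$; see Cutr\`i and Leoni \cite{CL} and Armstrong and Sirakov \cite{AS}. By a reduction to radial solutions, Alarc\'on, Garc\'ia-Meli\'an and Quaas \cite{AGQ} showed that $-\Delta_qu\ge f(u)$ is solvable in an exterior domain if and only if $\int_0^1f(t)t^{-q_*}\dd t<\infty$. See \cite{KSS} for operators with variable coefficients in $\Rn$. Burgos-P\'erez, Garc\'ia-Meli\'an and Quaas \cite{BGQ} obtained exact conditions for $-\Delta u\ge f(u)|\na u|^m$ with $m>0$.

The $(p,q)$ Laplacian is not homogeneous, which obstructs both approaches. Bhakta, Biswas and Filippucci \cite{BBF} considered
\begin{equation}\label{Psm}
\Depq\ge u^s|\na u|^m
\end{equation}
for $q<N$ and $s,m\ge0$. They proved the Liouville property in $\Rn$ when \eqref{range} holds and $m>p-1$, and when \eqref{range} is strict and $m\le q-1$. In exterior domains, with $m=0$, they treated $0<s<q_*-1$, and also $s=q_*-1$ provided $p<q_*$. Zhao \cite{Z2} extended the results in $\Rn$ to manifolds and to further exponents; see \cite{Z1,WXZ} for related work with $m=0$. The method of \cite{Z2} excludes the strip $q-1\le s+m\le p-1$, and several of its conditions for $s<0$ depend on $p$. When $p\ge q_*$, that strip contains every pair $s,m\ge0$ in \eqref{range} left open in \cite{BBF}.

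Our aim is to determine exactly when the Liouville property holds, not only for \eqref{Psm} but for
\begin{equation}\label{PF}
\Depq\ge F(u,|\na u|),
\end{equation}
where $F$ need not have power growth or product form. We always assume that $N\ge2$, that $1<q<p$, and that
\[
F:(0,\infty)\times[0,\infty)\to[0,\infty]\ \text{ is a Borel function, finite and continuous on }(0,\infty)^2 .
\]
At $\xi=0$ the power $\xi^m$ is understood as $0$, $1$ or $\infty$ according as $m>0$, $m=0$ or $m<0$. An exterior domain is a domain containing $\{|x|>R\}$ for some $R$.

\begin{defi}\label{def}
A \emph{positive solution} of \eqref{PF} in $\Omega$ is a positive function $u\in C(\Omega)\cap W^{1,p}_{loc}(\Omega)$ such that
\[
\int_\Omega\big(|\na u|^{p-2}+|\na u|^{q-2}\big)\na u\cdot\na\psi\ \ge\int_\Omega F(u,|\na u|)\,\psi\qquad\text{for all }0\le\psi\in C^1_c(\Omega).
\]
\end{defi}

Unlike the results on gradient terms in \cite{BBF,Z2}, ours do not require $u\in C^1$. For $q<N$, $\ell\ge0$ and $c>0$ we set
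\[
\theta=\frac{N-q}{q-1},\qquad \beta=\frac{N-1}{N-q},\qquad m_*=\frac{N(q-1)}{N-1},\qquad
\Theta_{\ell,c}(t)=\frac{F(\ell+t,\,ct^\beta)}{t^{q_*-1}} .
\]
Note that $\beta=1+1/\theta$, $q_*=q\beta$ and $q_*-1=\beta m_*=N/\theta$. The main theorem is the following.

\begin{thm}\label{main}
Let $q<N$.

{\rm(i)} Suppose that, for some $\mu<q$, the function $\xi\mapsto\xi^{-\mu}F(t,\xi)$ is nonincreasing on $(0,1]$ for every $t>0$. Then \eqref{PF} has a nonconstant positive solution in $\Rn$ if and only if
\begin{equation}\label{D1}
\int_0^1\Theta_{\ell,c}(t)\,\frac{{\rm d}t}{t}<\infty\qquad\text{for some }\ell\ge0,\ c>0.
\end{equation}

{\rm(ii)} Suppose that $t\mapsto F(t,\xi)$ is nondecreasing for every $\xi\in(0,1]$. Then \eqref{PF} has a nonconstant positive solution in $\Rn$ if and only if
\begin{equation}\label{D2}
\int_0^1\Theta_{0,c}(t)\,\frac{{\rm d}t}{t}+\sup_{0<t<1}\Theta_{0,c}(t)<\infty\qquad\text{for some }c>0.
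\end{equation}

In both cases, if a nonconstant positive solution exists, then there is one which is radial, strictly decreasing and of class $C^1(\Rn)$.
\end{thm}

Condition \eqref{D1} says that $F(\Gamma,|\na\Gamma|)$ is integrable near infinity for one of the $q$-harmonic functions $\Gamma=\ell+k|x|^{-\theta}$, $k>0$. The exponent $p$ plays no role. For $q\ge N$ all positive solutions in $\Rn$ are constant, whatever $F$ is. This is \cite[Theorem 1.1]{BBF}, and it also follows from Lemma~\ref{decay} below.

Our first consequence is a complete answer for \eqref{Psm}. We write $s_+=\max\{s,0\}$.

\begin{cor}\label{power}
Let $m\in\R$ and let $f:(0,\infty)\to(0,\infty)$ be continuous. The inequality
\begin{equation}\label{Pfm}
\Depq\ge f(u)|\na u|^m
\end{equation}
has a nonconstant positive solution in $\Rn$ if and only if $q<N$ and either $m>m_*$ or
\begin{equation}\label{Df}
\int_0^1f(t)\,t^{-(q-m)\beta}\dd t<\infty .
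\end{equation}
In particular, for all $s,m\in\R$, inequality \eqref{Psm} has a nonconstant positive solution in $\Rn$ if and only if
\[
q<N\qquad\text{and}\qquad s_+(N-q)+m(N-1)>N(q-1).
\]
\end{cor}

For pure gradient terms an integral condition alone does not decide the question.

\begin{cor}\label{HJ}
Let $q<N$ and let $g:[0,\infty)\to[0,\infty)$ be continuous. Then $\Depq\ge g(|\na u|)$ has a nonconstant positive solution in $\Rn$ if and only if
\[
\int_0^1\frac{g(\xi)}{\xi^{m_*+1}}\dd\xi<\infty\qquad\text{and}\qquad \limsup_{\xi\to0^+}\frac{g(\xi)}{\xi^{m_*}}<\infty .
\]
\end{cor}

Thus a sequence of arbitrarily thin peaks of $g$ can force the Liouville property, whereas by \eqref{Df} thin peaks of $f$ cannot.

\begin{rem}
Some hypothesis on $F$ is needed in Theorem~\ref{main}. Take $0<\alpha<\theta$, $\beta<\gamma<1+1/\alpha$ and $F(t,\xi)=t^k+(\xi-t^\gamma)_+^{q-1}$ with $k\alpha>(\alpha+1)(q-1)+1$. Then \eqref{D1} fails. However, $|x|^{-\alpha}$ solves \eqref{PF} for large $|x|$, so Lemma~\ref{extend} gives a nonconstant solution in $\Rn$.
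\end{rem}

We turn to exterior domains, where increasing solutions must also be taken into account. We call $u$ \emph{eventually constant} if it is constant on $\{|x|>R\}$ for some $R$. A positive solution of \eqref{Pfm} can be eventually constant only when $m>0$.

\begin{thm}\label{ext}
Let $s,m\in\R$.

{\rm(i)} Inequality \eqref{Psm} has, in some exterior domain, a positive solution which is not eventually constant if and only if
\[
m\ge q-1\qquad\text{or}\qquad s(N-q)+m(N-1)>N(q-1).
\]

{\rm(ii)} If $q<N$ and $f:(0,\infty)\to(0,\infty)$ is continuous, then \eqref{Pfm} has such a solution if and only if $m\ge q-1$ or \eqref{Df} holds.
\end{thm}

Together with the strong maximum principle, this shows that for $q<N$ and every $p>q$ the only nonnegative solution of $\Depq\ge u^{q_*-1}$ in an exterior domain is $u\equiv0$. This is the critical case missing from \cite[Theorems 1.4 and 1.7]{BBF}.

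Our last result uses no symmetry. Let $M$ be a connected, complete, noncompact Riemannian manifold without boundary, and let $V(r)$ be the volume of the ball $B_r$ about a fixed point. Solutions on $M$ are understood as in Definition~\ref{def}. We consider nonlinearities for which there are $s\ge0$ and $m\in\R$ such that
\begin{equation}\label{lower}
\inf\big\{t^{-s}\xi^{-m}F(t,\xi):\ 0<t\le T,\ 0<\xi\le1\big\}>0\qquad\text{for every }T>0.
\end{equation}

\begin{thm}\label{mfd}
Every positive solution of \eqref{PF} on $M$ is constant in each of the following cases.

{\rm(i)} $F$ is arbitrary and $\int_1^\infty\big(r/V(r)\big)^{\frac1{q-1}}\dd r=\infty$.

{\rm(ii)} Condition \eqref{lower} holds with $s\ge0$, $s+m>q-1$, and
\[
\int_1^\infty\Big(\frac{r^{qs+m}}{V(r)^{s+m-q+1}}\Big)^{\frac1{q-1}}\,\frac{{\rm d}r}{r}=\infty .
\]

{\rm(iii)} Condition \eqref{lower} holds with $s\ge0$, $s+m<q-1$, and
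\[
\int_1^\infty\Big(\frac{r}{\log(e+V(r))}\Big)^{\frac1{q-1-m}}\dd r=\infty .
\]
\end{thm}

The function $t^{s'}\xi^m$ satisfies \eqref{lower} for every $s\ge s'_+$. Hence the theorem applies to \eqref{Psm} with $s_+$ in place of $s$. On the borderline $s_++m=q-1$, part (ii) with a slightly larger $s$ covers all manifolds of polynomial growth; we do not seek the optimal growth on that line. In this way Theorem~\ref{mfd} contains \cite[Theorems 1.2--1.5]{Z2}, covers the strip excluded there, and removes the dependence on $p$. We do not claim a converse on a general manifold.

\begin{rem}
All our proofs remain valid for the operator $\Delta_q$ alone, with $W^{1,q}_{loc}$ in Definition~\ref{def}. To our knowledge, Theorem~\ref{main} for general $F$ is new even for the Laplacian. For $\Delta_q$, part (i) of Theorem~\ref{mfd} is the classical parabolicity test, and part (ii) for power nonlinearities is due to \cite{QSX}. In the range of part (iii), \cite{QSX} assumes $\liminf_{r\to\infty}r^{m-q}\log V(r)=0$; the weak maximum principles in \cite{BMPR} involve conditions on the same scale. The paper \cite{QSX} also constructs solutions on manifolds with $\log V(r)\sim r^{q-m}(\log r)^b$ for each $b>q-1-m$, and leaves the intermediate growth undecided. Part (iii) gives the Liouville property for all $b\le q-1-m$, so this threshold is exact for $\Delta_q$.
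\end{rem}

We comment on the proofs. The use of spherical minima follows \cite{CL,AS,AGQ,BGQ}. We do not, however, solve an auxiliary boundary value problem or change the unknown. We show that the spherical minimum itself has a monotone flux, which satisfies the radial inequality almost everywhere. Monotonicity of the flux bounds the slope by a power of the height, and one integration then gives the sharp condition. On manifolds we use cut-off functions that depend on both the distance and $u$. Their error terms live on a set where $|\na u|$ is small, and there the $p$-Laplacian is negligible. The summation over annuli in part (ii) is taken from Qin and Sun \cite{QS} and from \cite{QSX}. The iteration in part (iii) is modelled on Grigor'yan's test for stochastic completeness \cite{G}, with a power of $u$ in the role of time.

Section~2 contains two preliminary lemmas, and Section~3 studies spherical minima. Theorem~\ref{main} and its corollaries are proved in Section~4, Theorem~\ref{ext} in Section~5, and Theorem~\ref{mfd} in Section~6.

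\section{Preliminary}

We write $Lu=\Delta_pu+\Delta_qu=\operatorname{div}A(\na u)$, where $A(\eta)=(|\eta|^{p-2}+|\eta|^{q-2})\eta$. The field $A$ is continuous and strictly monotone. Its one-dimensional version $a(\xi)=(|\xi|^{p-2}+|\xi|^{q-2})\xi$ is an odd increasing homeomorphism of $\R$. It satisfies $a(\xi)/\xi^{q-1}\to1$ as $\xi\to0^+$, and
\begin{equation}\label{a}
q-1\le\frac{\xi a'(\xi)}{a(\xi)}\le p-1\quad(\xi>0),\qquad \xi^{q-1}\le a(\xi)\le2\xi^{q-1}\quad(0\le\xi\le1).
\end{equation}
If $v\in C^2$ and $\xi=-v'\ne0$, then, with $r=|x|$,
\begin{equation}\label{radial}
-L\big(v(|x|)\big)=r^{1-N}\big(r^{N-1}a(\xi)\big)'=a'(\xi)\xi'+\frac{N-1}{r}\,a(\xi).
\end{equation}
We write $X\asymp Y$ when $X/Y$ lies between two positive constants.

For a positive solution we have $F(u,|\na u|)\in L^1_{loc}$. By mollification and Fatou's lemma, every nonnegative compactly supported $\psi\in W^{1,p}$ is an admissible test function.

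The first lemma passes from weak to viscosity supersolutions, in the spirit of \cite{JLM}. For $u\in C^1$ it is \cite[Lemma 2.3]{BBF}. Here $F(u,|\na u|)$ need not be continuous, so we give a proof.

\begin{lemma}\label{touch}
Let $u$ be a positive solution of \eqref{PF} in $\Omega$. Let $\varphi$ be $C^2$ near $x_0\in\Omega$, with $\na\varphi(x_0)\neq0$, and suppose that $u-\varphi$ has a local minimum at $x_0$. Then $-L\varphi(x_0)\ge F(u(x_0),|\na\varphi(x_0)|)$.
\end{lemma}

\begin{proof}
After adding a constant to $\varphi$ and subtracting $|x-x_0|^4$, we may assume that the minimum is strict and equal to $0$. Suppose that the conclusion fails. By continuity there are $\delta>0$ and a closed ball $B\subset\Omega$ centred at $x_0$ such that $\na\varphi\ne0$ in $B$, $u>\varphi$ in $B\setminus\{x_0\}$, and
\[
F(u(x),|\eta|)+L\varphi(x)\ge\delta\qquad\text{for }x\in B,\ |\eta-\na\varphi(x)|\le\delta .
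\]
Put $D(x,\eta)=(A(\eta)-A(\na\varphi(x)))\cdot(\eta-\na\varphi(x))\ge0$. By strict monotonicity and compactness, $D\ge c_0>0$ when $x\in B$ and $|\eta-\na\varphi(x)|=\delta$. The same bound holds when $|\eta-\na\varphi(x)|\ge\delta$, because $D(x,\cdot)$ is nondecreasing along rays from $\na\varphi(x)$.

For small $\eps>0$ the function $\psi=(\varphi+\eps-u)_+\mathbf 1_B$ is admissible, and $0\le\psi\le\eps$. Subtracting the inequality for $u$ from the identity $\int A(\na\varphi)\cdot\na\psi=-\int\psi L\varphi$, we get
\[
\int_{\{\psi>0\}}\Big[D(x,\na u)+\big(F(u,|\na u|)+L\varphi\big)\psi\Big]\dd x\le0 .
\]
The integrand is at least $\delta\psi$ where $|\na u-\na\varphi|\le\delta$, and at least $c_0-\eps\max_B|L\varphi|$ elsewhere. For small $\eps$ it is therefore positive on $\{\psi>0\}$, which is a neighbourhood of $x_0$. This is a contradiction.
\end{proof}

The second lemma shows that decreasing solutions only have to be constructed near infinity.

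\begin{lemma}\label{extend}
Let $R>0$, and let $v\in C^2([R,\infty))$ satisfy $v>0$, $\xi:=-v'>0$ and
\begin{equation}\label{ode}
\big(r^{N-1}a(\xi)\big)'\ge r^{N-1}F(v,\xi)\qquad\text{for }r\ge R.
\end{equation}
Then \eqref{PF} has a positive, radial, strictly decreasing solution $u\in C^1(\Rn)$.
\end{lemma}

\begin{proof}
Put $\tilde v(r)=v(r+R)$ and $z(r)=a(\xi(r+R))>0$. For $r>0$,
\[
z'+\frac{N-1}{r}\,z\ge z'+\frac{N-1}{r+R}\,z\ge F(\tilde v,-\tilde v').
\]
It remains to round off the conical point at the origin. Let $J=[\tilde v(1),\tilde v(0)]$ and
\[
H(y)=1+\max_{t\in J}F(t,a^{-1}(y)),\qquad P(y)=\int_0^y\frac{{\rm d}\sigma}{H(\sigma)},\qquad k=1+P(z(1)).
\]
The function $H$ is continuous on $(0,\infty)$, and $P$ is finite and strictly increasing. Since $P(z(r))-kr$ is positive at $r=0$ and negative at $r=1$, it has a first zero $r_1\in(0,1)$. Define $Z(r)=P^{-1}(kr)$ on $[0,r_1]$ and $Z=z$ on $[r_1,\infty)$. Then $Z$ is locally absolutely continuous on $[0,\infty)$, $Z(0)=0$, and $0<Z\le z$ for $r>0$.

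Let $U(r)=\tilde v(r_1)-\int_{r_1}^ra^{-1}(Z)$. On $[r_1,\infty)$ we have $U=\tilde v$. On $(0,r_1)$ we have $\tilde v(r_1)\le U\le\tilde v$, so $U\in J$ and $Z'=kH(Z)\ge F(U,-U')$. Thus $(r^{N-1}Z)'\ge r^{N-1}F(U,-U')$ a.e.\ in $(0,\infty)$, and $U'(0)=0$. Integration by parts in polar coordinates shows that $u(x)=U(|x|)$ is the required solution.
\end{proof}

\section{Spherical minima of $(p,q)$ superharmonic functions}

\begin{lemma}\label{flux}
Let $u$ be a positive solution of \eqref{PF} in $\{R_1<|x|<R_2\}$, where $0\le R_1<R_2\le\infty$, and let $v(r)=\min_{|x|=r}u$. Then $v$ is locally Lipschitz, and there is a nondecreasing function $w:(R_1,R_2)\to\R$ such that
\[
-v'(r)=\xi(r):=a^{-1}\big(w(r)r^{1-N}\big)\qquad\text{for a.e.\ }r .
\]
At every point where $w$ is differentiable and different from zero,
\begin{equation}\label{w}
w'(r)\ge r^{N-1}F\big(v(r),|\xi(r)|\big).
\end{equation}
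\end{lemma}

\begin{proof}
For $R_1<r_1<r_2<R_2$ let $K=K(r_1,r_2)$ be the unique real number for which
\[
h(r)=v(r_1)-\int_{r_1}^ra^{-1}(K\rho^{1-N})\dd\rho
\]
satisfies $h(r_2)=v(r_2)$. The function $h(|x|)$ solves $Lh=0$ in $\{r_1<|x|<r_2\}$ and is at most $u$ on the boundary. Testing with $(h-u-\eps)_+$ and using the strict monotonicity of $A$, we find $h\le u$ in this annulus. Hence $h\le v$ on $[r_1,r_2]$, which means that
\[
K(r_1,r)\le K(r_1,r_2)\le K(r,r_2)\qquad\text{for }r_1<r<r_2 .
\]
So $K$ is nondecreasing in each variable. In particular it is bounded when $r_1,r_2$ range over a compact subinterval, and $v$ is locally Lipschitz. The limit $w(r)=\lim_{\rho\downarrow r}K(r,\rho)$ is finite and nondecreasing in $r$, and the right derivative of $v$ equals $-\xi$ everywhere.

Suppose that $w$ is differentiable at $r$ and $w(r)\neq0$. Then $\xi$ is differentiable at $r$, and integrating $v'=-\xi$ gives
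\[
v(\rho)=v(r)-\xi(r)(\rho-r)-\tfrac12\xi'(r)(\rho-r)^2+o\big((\rho-r)^2\big).
\]
Let $x_0$ be a minimum point of $u$ on $\{|x|=r\}$. For every $\eps>0$ the function
\[
\varphi(x)=v(r)-\xi(r)(|x|-r)-\tfrac12\big(\xi'(r)+\eps\big)(|x|-r)^2
\]
touches $u$ from below at $x_0$. By Lemma~\ref{touch} and \eqref{radial},
\[
a'(\xi)(\xi'+\eps)+\frac{N-1}{r}\,a(\xi)\ge F(v,|\xi|)\qquad\text{at }r .
\]
Letting $\eps\to0$ we obtain \eqref{w}.
\end{proof}

We keep the notation $v,w,\xi$ in what follows. The flux $w$ may have a singular part. This does no harm, since we shall only use that the integral of the derivative of a nondecreasing function is at most its increment.

A first consequence is the strong maximum principle; compare \cite[Lemma 2.2]{BBF}.

\begin{lemma}\label{smp}
A positive solution of \eqref{PF} which attains its infimum over a domain $\Omega$ is constant in $\Omega$.
\end{lemma}

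\begin{proof}
Otherwise, after a translation, there is $x_1$ such that $u(0)>u(x_1)=\inf_\Omega u$ and $B_{2|x_1|}\subset\Omega$. Since $v(0^+)>v(|x_1|)$, we have $w>0$ somewhere in $(0,|x_1|)$, and hence on $[|x_1|,2|x_1|)$. So $v$ drops below $\inf_\Omega u$, which is absurd.
\end{proof}

The next estimate is the key to the necessity part of Theorem~\ref{main}.

\begin{lemma}\label{decay}
In Lemma~\ref{flux}, suppose that $R_2=\infty$ and $w(r_0)>0$ for some $r_0$. Then $q<N$, and $v$ decreases on $[r_0,\infty)$ to a limit $\ell\ge0$. Moreover, with $t(r)=v(r)-\ell$, there are constants $C_0,c>0$ such that
\begin{equation}\label{slope}
0<\xi\le C_0\,w^{-\frac1{N-q}}\,t^\beta\le c\,t^\beta\le1\qquad\text{for all large }r .
\end{equation}
After a translation, the hypothesis holds for every nonconstant positive solution in $\Rn$.
\end{lemma}

\begin{proof}
On $[r_0,\infty)$ we have $\xi>0$, so $v$ decreases to some $\ell\ge0$. For $\rho\ge r\ge r_0$, the monotonicity of $w$ gives $a(\xi(\rho))\ge(r/\rho)^{N-1}a(\xi(r))$. Since $a(\lambda\xi)\le\lambda^{q-1}a(\xi)$ for $0<\lambda\le1$, it follows that
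\[
t(r)=\int_r^\infty\xi(\rho)\dd\rho\ge\xi(r)\int_r^\infty\Big(\frac r\rho\Big)^{\frac{N-1}{q-1}}\dd\rho .
\]
This forces $q<N$ and $r\xi\le\theta t$. In particular $\xi\to0$, and for large $r$,
\[
w\le2r^{N-1}\xi^{q-1}\le2\theta^{N-1}t^{N-1}\xi^{q-N}.
\]
As $w\ge w(r_0)$ and $t\to0$, we obtain \eqref{slope}.

If $u$ is a nonconstant solution in $\Rn$, choose the origin so that $u(0)>u(x_1)$ for some $x_1$. Then $v(0^+)>v(|x_1|)$, so $w$ is positive somewhere.
\end{proof}

\section{Gradient nonlinear terms in the whole space}

In each part of Theorem~\ref{main} we prove necessity for every solution that satisfies the hypothesis of Lemma~\ref{decay}. For sufficiency we construct a function $v$ as in Lemma~\ref{extend}, which also gives the last assertion of the theorem.

\begin{proof}[\bf Proof of Theorem~\ref{main}(i)]
\emph{Necessity.} Let \eqref{slope} hold for $r\ge r_1$, and put $\nu=\frac{q-\mu}{N-q}>0$. We use, in this order, \eqref{w}, the hypothesis on $F$, and \eqref{slope}. For a.e.\ $r>r_1$,
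\[
\frac{w'}{w}\ge\frac{F(v,\xi)}{2\xi^{q-1}}\ge\frac12\,\xi\cdot\xi^{\mu-q}\,\frac{F(\ell+t,ct^\beta)}{(ct^\beta)^{\mu}}\ge\frac{w^\nu}{C}\,\xi\,\frac{F(\ell+t,ct^\beta)}{t^{q\beta}} .
\]
Since $\xi=-t'$ a.e.\ and $q\beta=q_*$, we conclude that
\[
\int_0^{t(r_1)}\Theta_{\ell,c}(t)\,\frac{{\rm d}t}{t}\le C\int_{r_1}^\infty\frac{w'}{w^{1+\nu}}\dd r\le\frac{C}{\nu}\,w(r_1)^{-\nu}<\infty .
\]

\emph{Sufficiency.} Let $\ell,c$ be as in \eqref{D1}. Then $h(t)=(ct^\beta)^{-q}F(\ell+t,ct^\beta)$ is continuous on $(0,\infty)$ and integrable near $0$. For $\eps>0$, $t\in\R$ and $\sigma>0$ put
\[
W(t)=\eps\exp\Big(-\int_0^{t_+}h\Big),\qquad G(\sigma,t)=\frac{a^{-1}\big(W(t)\,\sigma^{\beta(q-1)}\big)}{\theta\sigma^\beta}.
\]
The function $G$ extends continuously to $\sigma=0$, with $G(0,t)=W(t)^{1/(q-1)}/\theta>0$. By Peano's theorem, the problem $y'=G(\sigma,y)$, $y(0)=0$, has a $C^1$ solution on some interval $[0,\sigma_0]$, and this solution is strictly increasing.

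For large $r$ set $t(r)=y(r^{-\theta})$ and $v=\ell+t$. Then $\xi=-v'=a^{-1}(W(t)r^{1-N})>0$, and so $v\in C^2$. As $r\to\infty$,
\[
\frac{\xi}{t^\beta}=\frac{\theta\sigma^\beta y'(\sigma)}{y(\sigma)^\beta}\bigg|_{\sigma=r^{-\theta}}\longrightarrow\theta\,G(0,0)^{1-\beta}.
\]
Since $\beta>1$, we can fix $\eps$ so small that this limit exceeds $c$. Then $ct^\beta\le\xi\le1$ for large $r$. Because $\xi^{-q}F(v,\xi)$ is nonincreasing in $\xi\in(0,1]$, we get $F(v,\xi)\le\xi^qh(t)$. Therefore
\[
r^{1-N}\big(r^{N-1}a(\xi)\big)'=r^{1-N}\frac{{\rm d}}{{\rm d}r}W(t(r))=a(\xi)\,\xi\,h(t)\ge F(v,\xi)
\]
for large $r$, which is \eqref{ode}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}(ii)]
Here we parametrize by the slope instead of the height. Given $c>0$, define for $y\ge1$
\[
\Xi(y)=a^{-1}(y^{1-N})\in(0,1],\qquad \tau(y)=\big(\Xi(y)/c\big)^{1/\beta},\qquad b(y)=y^{N-1}F\big(\tau(y),\Xi(y)\big).
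\]
By \eqref{a} we have $\Xi\asymp y^{-\theta-1}$, $\tau\asymp y^{-\theta}$ and $-y\tau'/\tau\asymp1$. Hence $yb(y)\asymp\Theta_{0,c}(\tau(y))$, and \eqref{D2} holds for this $c$ if and only if
\begin{equation}\label{S}
S:=1+\int_1^\infty b(y)\dd y+\sup_{y\ge1}yb(y)<\infty .
\end{equation}

\emph{Necessity.} Take $c$ from \eqref{slope}. Put $\omega=w^{1/(N-1)}$ and $y(r)=r/\omega(r)=a(\xi(r))^{-1/(N-1)}$, so that $y(r)\to\infty$. Choose $r_1$ such that \eqref{slope} holds and $y\ge1$ on $[r_1,\infty)$, and let $\omega_1=\omega(r_1)$. On this interval $\xi=\Xi(y)$ and $v\ge t\ge\tau(y)$. By \eqref{w} and the monotonicity of $F$,
\begin{equation}\label{om}
(N-1)\frac{\omega'}{\omega}\ge\frac{F(v,\xi)}{a(\xi)}\ge b(y)\qquad\text{wherever $w$ is differentiable}.
\end{equation}

The function $y$ need not be monotone or continuous, so we pass to $Y(r)=\sup_{[r_1,r]}y$. For $\rho>r\ge r_1$ we have $y(\rho)-y(r)\le(\rho-r)/\omega_1$. Thus $Y$ is a nondecreasing Lipschitz map of $[r_1,\infty)$ onto $[y(r_1),\infty)$.

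Let $E$ be the set of $r>r_1$ at which $w$ and $Y$ are differentiable and $Y'>0$. If $r\in E$, then $Y(r)=y(r)$. Indeed, $y$ is continuous at $r$, so otherwise $Y$ would be constant immediately to the right of $r$. Hence $Y-y$ has a minimum at $r$, and
\[
0<Y'=y'=\frac{1-y\omega'}{\omega}\qquad\text{on }E .
\]
In particular $Y'\le1/\omega$ and $Y\omega'<1$ on $E$. With \eqref{om} this gives
\[
b(Y)Y'\le(N-1)\frac{\omega'}{\omega^2}\qquad\text{and}\qquad Yb(Y)\le\frac{N-1}{\omega_1}\qquad\text{on }E .
\]
Outside $E$ we have $Y'=0$ a.e. So the first inequality yields $\int_{y(r_1)}^\infty b\le(N-1)/\omega_1$. For the same reason, the Lipschitz function $Y$ maps the complement of $E$ to a null set, and $Y(E)$ is dense in $[y(r_1),\infty)$. Since $b$ is continuous, the second inequality yields $yb(y)\le(N-1)/\omega_1$ for all $y\ge y(r_1)$. This proves \eqref{S}.

\emph{Sufficiency.} Assume \eqref{S}. For $\eps>0$ and $y\ge1$ put
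\[
\omega(y)=\eps\Big(1+\int_1^yb\Big),\qquad r(y)=y\,\omega(y).
\]
Then $\eps\le\omega(y)\le r'(y)\le\eps S$, so $r(\cdot)$ is a $C^1$ diffeomorphism of $[1,\infty)$ onto $[\eps,\infty)$. Define $v$ by
\[
v(r(y))=\int_y^\infty\Xi(\sigma)\,r'(\sigma)\dd\sigma .
\]
Then $\xi=-v'=\Xi(y)$, $v\in C^2$, and $w:=r^{N-1}a(\xi)=\omega^{N-1}$. Also $0<v\le\eps Sy^{-\theta}/\theta$. Fix $\eps\le S^{-2}$ so small that $v\le\tau(y)$ for all $y\ge1$. Then
\[
\frac1w\frac{{\rm d}w}{{\rm d}r}=\frac{(N-1)\,\eps\,b(y)}{\omega(y)\,r'(y)}\ge\frac{b(y)}{\eps S^2}\ge b(y)\ge\frac{F(v,\xi)}{a(\xi)},
\]
which is \eqref{ode}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{power}]
By Lemma~\ref{decay} we may assume $q<N$. If $m<q$, then Theorem~\ref{main}(i) applies with $\mu=m$, and
\[
t^{-1}\Theta_{\ell,c}(t)=c^mf(\ell+t)\,t^{-(q-m)\beta}.
\]
For $\ell=0$ this is integrable on $(0,1)$ if and only if \eqref{Df} holds. For $\ell>0$ it is integrable if and only if $(q-m)\beta<1$, that is, $m>m_*$.

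If $m\ge q$, then $m>m_*$. Choose $\mu\in(m_*,q)$. Theorem~\ref{main}(i) gives a nonconstant solution for the larger nonlinearity $f(t)\max\{\xi^\mu,\xi^m\}$, and hence for \eqref{Pfm}.

Finally, for $f(t)=t^s$ condition \eqref{Df} reads $s(N-q)+m(N-1)>N(q-1)$, and $m>m_*$ is the same inequality with $s=0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{HJ}]
Apply Theorem~\ref{main}(ii). With $\xi=ct^\beta$ we have $\Theta_{0,c}(t)=c^{m_*}\xi^{-m_*}g(\xi)$ and ${\rm d}\xi/\xi=\beta\,{\rm d}t/t$.
\end{proof}

\section{Product nonlinearities in exterior domains}

\begin{proof}[\bf Proof of Theorem~\ref{ext}]
For $q<N$, part (i) is a special case of part (ii). We therefore consider \eqref{Pfm}, with $f(t)=t^s$ when $q\ge N$.

\emph{Necessity.} Let $m<q-1$, and let $u$ be a positive solution in $\{|x|>R\}$ which is not eventually constant. Since $w$ is nondecreasing, there are three cases.

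{\bf Case 1:} $w=0$ on some interval $(r_0,\infty)$. Then $v$ is constant there, so $u$ attains its infimum over the connected set $\{|x|>r_0\}$. By Lemma~\ref{smp}, $u$ is eventually constant, contrary to our assumption.

{\bf Case 2:} $w>0$ somewhere. Then $q<N$ by Lemma~\ref{decay}, and the proof of Theorem~\ref{main}(i) gives \eqref{D1}. Since $(q-m)\beta>1$, we must have $\ell=0$. Thus \eqref{Df} holds.

{\bf Case 3:} $w<0$ everywhere. Then $v$ is increasing and $|w|$ is nonincreasing. For large $r$,
\begin{equation}\label{incr}
|\xi|\asymp\big(|w|r^{1-N}\big)^{\frac1{q-1}}\le Cr^{-\frac{N-1}{q-1}} .
\end{equation}
Put $\nu=1-\frac{m}{q-1}>0$. By \eqref{w} and \eqref{incr}, $-(|w|^\nu)'\ge C^{-1}f(v)r^{(N-1)\nu}$ for a.e.\ large $r$. Hence
\begin{equation}\label{conv}
\int^\infty f(v(r))\,r^{(N-1)\nu}\dd r<\infty .
\end{equation}
If $q<N$, then $v$ has a finite positive limit by \eqref{incr}. If $q=N$, then $C^{-1}\le v\le C\log r$. Both contradict \eqref{conv}. If $q>N$, then $C^{-1}\le v\le Cr^{\frac{q-N}{q-1}}$. Now \eqref{conv} forces $s<0$ and $s\frac{q-N}{q-1}+(N-1)\nu<-1$, that is, $s(N-q)+m(N-1)>N(q-1)$.

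\emph{Sufficiency.} First let $m\ge q-1$. Take $u=1-e^{-k|x|}$ with $k(q-1)>\max_{[1/2,1]}f$. By \eqref{a} and \eqref{radial}, for large $|x|$,
\[
-Lu\ge\Big(k(q-1)-\frac{N-1}{|x|}\Big)a(|\na u|)\ge f(u)|\na u|^{q-1}\ge f(u)|\na u|^m .
\]

Now let $m<q-1$. If $q<N$ and \eqref{Df} holds, Theorem~\ref{main}(i) gives a strictly decreasing radial solution. If $q=N$, the inequality $s(N-q)+m(N-1)>N(q-1)$ cannot hold. If $q>N$ and it does hold, take $u=|x|^\alpha$ with $0<\alpha<\alpha_0:=\frac{q-N}{q-1}$. Since $\alpha<\frac{p-N}{p-1}$, we have $-\Delta_pu\ge0$. Moreover,
\[
-\Delta_qu=(q-1)\alpha^{q-1}(\alpha_0-\alpha)|x|^{(\alpha-1)(q-1)-1},\qquad u^s|\na u|^m=\alpha^m|x|^{\alpha s+(\alpha-1)m}.
\]
At $\alpha=\alpha_0$ the first exponent equals $-N$, and the second equals $-\frac{s(N-q)+m(N-1)}{q-1}<-N$. So for $\alpha$ close to $\alpha_0$, the function $u$ solves \eqref{Psm} for large $|x|$.
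\end{proof}

\section{Complete Riemannian manifolds}

In this section $u$ is a positive solution of \eqref{PF} on $M$, $\xi=|\na u|$, and $r$ is the distance from the fixed point. Integrals are taken with respect to the Riemannian volume.

\begin{lemma}\label{tilt}
Let $\chi\ge0$ and $\phi$ be continuous, piecewise $C^1$ functions on $(0,\infty)$, with $\phi$ nondecreasing and $0\le\phi\le1$. Let $\zeta$ be nonincreasing, of class $C^1$ on $[2,3]$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. For $R>0$ put
\[
\rho=\frac rR+\phi(u),\qquad E=\big\{2<\rho<3,\ \chi(u)>0,\ \xi>0,\ R\,\phi'(u)\,\xi<1\big\}.
\]
Then $\mathbf 1_{B_R}\le\zeta(\rho)\le\mathbf 1_{B_{3R}}$, $E\subset B_{3R}\setminus B_R$, and
\begin{equation}\label{key}
\int_M\big[\chi(u)F(u,\xi)-\chi'(u)\,\xi a(\xi)\big]\zeta(\rho)\le\frac1R\int_E\chi(u)\,|\zeta'(\rho)|\,a(\xi).
\end{equation}
\end{lemma}

\begin{proof}
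The first two assertions follow from $0\le\phi\le1$. Since $M$ is complete and $u$ is positive and continuous, $\chi(u)\zeta(\rho)$ is an admissible test function. Using it, we see that the left side of \eqref{key} is at most $-\int\chi(u)|\zeta'(\rho)|\,A(\na u)\cdot\na\rho$. The corners of $\chi,\phi,\zeta$ do not matter, because the gradient of a Sobolev function vanishes a.e.\ on each of its level sets. As $|\na r|\le1$,
\[
-A(\na u)\cdot\na\rho\le a(\xi)\Big(\frac1R-\phi'(u)\xi\Big).
\]
The right side is at most $a(\xi)/R$, and it is positive only if $\xi>0$ and $R\phi'(u)\xi<1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{mfd}(i) and (ii)]
Suppose that $u$ is not constant. Fix $T$ such that $\{u<T,\ \xi>0\}$ has positive measure, and set
\[
\chi(t)=\Big(1-\frac tT\Big)_+,\qquad G=\chi(u)F(u,\xi)+\frac{\xi a(\xi)}{T}\,\mathbf 1_{\{u<T\}},\qquad I(R)=\int_{B_R}G<\infty .
\]
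Choose $R_0\ge2T$ with $I(R_0)>0$. In case (ii), condition \eqref{lower} gives
\begin{equation}\label{G}
\chi(u)\,u^s\xi^m\le CG\qquad\text{on }\{u<T,\ 0<\xi\le1\}.
\end{equation}
In case (i), the second term of $G$ gives \eqref{G} with $(s,m)=(0,q)$, and for these exponents the integrals in (i) and (ii) coincide. So it suffices to show that \eqref{G}, with $s\ge0$ and $s+m>q-1$, forces the integral in (ii) to converge.

Fix $\eta\in(0,1)$ so small that $\alpha:=\frac1{q-1}\big(m+\frac s{1+\eta}\big)>1$. For $R\ge R_0$ and $\eps>0$ put
\[
\xi_0=\eps\Big(\frac{R}{V(3R)}\Big)^{\frac1{q-1}},\qquad t_0=R\xi_0,\qquad D(R)=V(3R)\,t_0^s\,\xi_0^m .
\]
We apply Lemma~\ref{tilt} with
\[
\phi(t)=\frac12\min\Big\{\frac tT,1\Big\}+\frac12\Big(1-\Big(1+\frac t{t_0}\Big)^{-\eta}\Big),\qquad \zeta(\rho)=(3-\rho)^{\frac\alpha{\alpha-1}}\ \text{ on }[2,3].
\]
Below, $C$ does not depend on $R$ or $\eps$. On $E$ we have $u<T$, and the two terms of $\phi$ give
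\[
\xi\le\frac{2T}R\le1,\qquad \frac\xi{\xi_0}\le\frac2\eta\Big(1+\frac u{t_0}\Big)^{1+\eta}.
\]
At points of $E$ where $\xi/\xi_0>8/\eta$, it follows that $u>t_0$, and then that $\xi/\xi_0\le\frac8\eta(u/t_0)^{1+\eta}$. Since $s\ge0$, at these points $(\xi/\xi_0)^{(q-1)\alpha}\le C(u/t_0)^s(\xi/\xi_0)^m$. Using \eqref{a}, \eqref{G} and $\chi\le\chi^{1/\alpha}\le1$, we obtain
\[
\chi(u)\,a(\xi)\le C\xi_0^{q-1}\Big[1+\Big(\frac{G}{t_0^s\xi_0^m}\Big)^{1/\alpha}\Big]\qquad\text{on all of }E .
\]

Let $J=\int G\zeta(\rho)$. Then $I(R)\le J\le I(3R)$ and $\int_EG\zeta(\rho)\le J-I(R)$. Also $|\zeta'|\le C\zeta^{1/\alpha}$ and $\xi_0^{q-1}/R=\eps^{q-1}/V(3R)$. Thus \eqref{key} and H\"older's inequality give
\[
J\le C\eps^{q-1}\Big[1+\Big(\frac{J-I(R)}{D(R)}\Big)^{1/\alpha}\Big].
\]
Now fix $\eps$ so that $C\eps^{q-1}\le I(R_0)/2$, which is at most $J/2$. For all $R\ge R_0$ we get
\[
\frac{D(R)}{I(R_0)^{\alpha}}\le\frac{J-I(R)}{J^\alpha}\le\int_{I(R)}^{I(3R)}\frac{{\rm d}x}{x^\alpha}=\frac{I(R)^{1-\alpha}-I(3R)^{1-\alpha}}{\alpha-1}.
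\]
The integral of the last numerator over $(R_0,\infty)$ with respect to ${\rm d}R/R$ is at most $I(R_0)^{1-\alpha}\log3$. Hence $\int_{R_0}^\infty D(R)\,{\rm d}R/R<\infty$. But $D(R)$ is a constant multiple of $\big(r^{qs+m}V(r)^{-(s+m-q+1)}\big)^{1/(q-1)}$ at $r=3R$. So the integral in (ii) converges, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{mfd}(iii)]
Put $d=q-1-m>s$, $\kappa=1-s/d\in(0,1]$ and $U=u^\kappa$. Fix $T>0$ and let $\tau_0\le T^\kappa$. For $R_0$ large and $\eps>0$ small, to be chosen, define
\[
R_k=3^kR_0,\qquad \lambda_k=2\log\big(e+V(R_{k+1})\big),\qquad \delta_k=\min\Big\{1,\ \eps R_k\Big(\frac{R_k}{\lambda_k}\Big)^{1/d}\Big\},\qquad \tau_{k+1}=\tau_k-\delta_k .
\]
Since $V$ is nondecreasing, $\delta_{k+1}\le3^{1+1/d}\delta_k$. The part of the integral in (iii) over $[R_{k+1},R_{k+2}]$ is at most $CR_k(R_k/\lambda_k)^{1/d}$, so $\sum\delta_k=\infty$. Therefore the numbers
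\[
J_k=\frac1{\delta_k}\int_{B_{R_k}\cap\{\tau_{k+1}<U<\tau_k\}}a(\xi)\,|\na U|
\]
vanish for large $k$, because $U>0$. We claim that
\begin{equation}\label{step}
J_k\le J_{k+1}+\frac2{R_k}\qquad\text{for all }k\ge0 .
\end{equation}

We apply Lemma~\ref{tilt} with $R=R_k$, taking $\chi$ and $\phi$ to be piecewise linear functions of $t^\kappa$. In that variable, $\chi$ vanishes outside $(\tau_{k+2},\tau_k)$, equals $1$ at $\tau_{k+1}$, and is linear on the two intervals in between. The function $\phi$ rises linearly from $0$ at $\tau_{k+2}$ to $1$ at $\tau_k$. We also take $\zeta(\rho)=(e^{\lambda_k(3-\rho)}-1)/(e^{\lambda_k}-1)$ on $[2,3]$, so that
\[
|\zeta'|=\lambda_k\zeta+\frac{\lambda_k}{e^{\lambda_k}-1}\le\lambda_k\zeta+e^{-\lambda_k/2}
\]
there. Then \eqref{key} gives
\begin{equation}\label{sub}
\int_M\chi(u)F(u,\xi)\zeta(\rho)+J_k-J_{k+1}\le\frac1{R_k}\int_E\chi(u)\big(\lambda_k\zeta(\rho)+e^{-\lambda_k/2}\big)a(\xi).
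\end{equation}

In what follows $C$ does not depend on $k$, $R_0$, $\tau_0$ or $\eps$. On $E$ we have $u<T$ and $|\na U|<(\delta_k+\delta_{k+1})/R_k$, that is, $\xi\le Cu^{s/d}\delta_k/R_k$. Hence $\xi\le1$ on $E$ once $R_0\ge CT^{s/d}$. By \eqref{a} and \eqref{lower},
\[
a(\xi)\le2\xi^d\xi^m\le C\eps^d\,\frac{R_k}{\lambda_k}\,F(u,\xi)\qquad\text{on }E .
\]
Fix $\eps$ with $C\eps^d\le1$. Then the term containing $\lambda_k\zeta(\rho)$ in \eqref{sub} is absorbed by the first integral on the left, which is finite. The remaining term is at most $2e^{-\lambda_k/2}V(R_{k+1})/R_k\le2/R_k$. This proves \eqref{step}.

Summing \eqref{step}, we get $J_0\le3/R_0$ for every $\tau_0\le T^\kappa$. The number $\delta_0\le1$ does not depend on $\tau_0$. Up to finitely many points, $(0,T^\kappa)$ is covered by at most $1+T^\kappa/\delta_0$ intervals $(\tau_0-\delta_0,\tau_0)$ with $\tau_0\le T^\kappa$. Since $\na U=0$ a.e.\ on each level set of $U$, we conclude that
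\[
\int_{B_{R_0}\cap\{u<T\}}a(\xi)\,|\na U|\le\frac{3(1+T^\kappa)}{R_0}.
\]
Letting $R_0\to\infty$ and then $T\to\infty$, we find $\na u=0$ a.e. As $M$ is connected, $u$ is constant.
\end{proof}

\end{document}
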